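\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\usepackage{titlesec}
\titleformat{\section}{\centering\Large\bfseries}{\thesection\ --}{0.4em}{}
\titleformat{\subsection}{\centering\large\bfseries}{\thesubsection\ --}{0.4em}{}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\CS}{\mathcal S}
\newcommand{\IE}{\mathbb E}
\newcommand{\PP}{\mathsf P}
\newcommand{\eps}{\varepsilon}
\newcommand{\drm}{\,\mathrm d}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\title{\bfseries A short proof of the small time asymptotics\\ of the Anderson heat semigroup}
\author{Claude}
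\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bailleul, Dang and Mouzard compared, in Besov norms and for small times, the heat semigroup of the Anderson operator $H=-\Delta+\xi$ on a closed surface with the free heat semigroup. We give a short proof of their theorem. After an exponential change of unknown, the renormalized product $\xi u$ is a divergence plus a Young product, and the comparison follows from Duhamel's formula. We use neither paracontrolled calculus nor Fredholm theory, and $H$ is constructed along the way. Both estimates of the theorem are obtained with a smaller loss. The second one is false on part of its stated range, so we determine the correct range. Kernel asymptotics and two-sided Gaussian bounds follow.
\end{abstract}

\section{Introduction}

Let $\CS$ be a closed connected Riemannian surface, $\Delta\le0$ its Laplacian and $\xi$ a Gaussian white noise on $\CS$. The Anderson operator $H$ is the limit in probability, in the norm resolvent sense, of
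\begin{equation}\label{EqDefH}
H_\eps=-\Delta+\xi_\eps+c_\eps,\qquad \xi_\eps=e^{\eps\Delta}\xi,\qquad c_\eps=\frac{|\log\eps|}{4\pi}.
\end{equation}
The noise has regularity just below $-1$ and the functions in the domain of $H$ have regularity just below $1$. Their product is therefore singular, which is the reason for the diverging constant.\footnote{The constant is printed with the opposite sign in \cite{BDM}. The formula for $H\Gamma$ in Section 4 of that work corresponds to the sign used here, which is also the one forced by Proposition \ref{PropNoise}.} The operator was constructed on the torus by Allez and Chouk \cite{AC}, and then in other settings in \cite{GUZ,Labbe,Mouzard}, with paracontrolled calculus or regularity structures.

\medskip

Bailleul, Dang and Mouzard \cite{BDM} study $e^{-tH}$ through a conjugated operator. Given a paraproduct $\PP$ and a large random number $z_0$, they set
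\begin{equation}\label{EqPhi}
Ku=(z_0-\Delta)^{-1}\PP_u\xi,\qquad \Phi=\Id+K,\qquad \Gamma=\Phi^{-1},\qquad H^\sharp=\Phi H\Gamma,
\end{equation}
so that $e^{-tH^\sharp}=\Phi e^{-tH}\Gamma$. Fix $p\in[1,\infty]$. We write $B^\alpha$ for the Besov space $B^\alpha_{p,p}(\CS)$, $\|\cdot\|_\alpha$ for its norm, and $\|\cdot\|_{\beta\to\alpha}$ for the operator norm from $B^\beta$ to $B^\alpha$. Their main result, \cite[Theorem 4.8]{BDM}, states that for small $\kappa>0$, $\alpha\in(-2\kappa,2-2\kappa)$ and $\beta\in(-1+2\kappa,1+2\kappa)$,
\begin{align}
\|e^{-tH^\sharp}-e^{t\Delta}\|_{\beta\to\alpha}&\lesssim t^{\frac12(1+\beta-\alpha-4\kappa)},\label{EqBDM1}\\
\|e^{-tH}-e^{t\Delta}\|_{\beta\to\alpha}&\lesssim t^{\frac12(1+\beta-\alpha-4\kappa)}\qquad\text{if }\alpha\le1-\kappa.\label{EqBDM2}
\end{align}
These have to be read on bounded time intervals, since $H$ may have negative eigenvalues. We prove the following, where $a_+=\max(a,0)$.

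\begin{theorem}\label{ThmMain}
Almost surely, for all $p\in[1,\infty]$, $\beta\in(-1,1)$ and $\delta,T>0$, one has uniformly in $t\in(0,T]$
\begin{align*}
\text{\rm(i)}&&\|e^{-tH}-e^{t\Delta}\|_{\beta\to\alpha}&\lesssim t^{\frac12(1+\beta-\alpha-\max(0,\beta,-\alpha))-\delta}&&\text{for }\alpha\in(-1,1),\\
\text{\rm(ii)}&&\|e^{-tH^\sharp}-e^{t\Delta}\|_{\beta\to\alpha}&\lesssim t^{\frac12(1+\beta-\alpha_+)-\delta}&&\text{for }\alpha<2.
\end{align*}
\end{theorem}

\begin{corollary}\label{CorBDM}
Let $0<\kappa<\frac14$. Estimate \eqref{EqBDM1} holds on its whole range. Estimate \eqref{EqBDM2} holds for all $p$ if and only if $\beta<4\kappa$. When $\beta>4\kappa$ it fails almost surely for every $p$.
\end{corollary}

Indeed, (ii) applied with $\beta-2\kappa\in(-1,1)$ in place of $\beta$ gives \eqref{EqBDM1}, because $\alpha_+<\alpha+2\kappa$. If $\beta<4\kappa$, then $\max(0,\beta,-\alpha)<4\kappa$ and (i) gives \eqref{EqBDM2}. For $\beta\ge4\kappa$ the constant function $1$ is a counterexample, by Proposition \ref{PropSharp}. At the single value $\beta=4\kappa$ the counterexample is for $p=\infty$, and we make no claim there for finite $p$. The kernel estimates that \cite{BDM} draws from its theorem are not affected by this correction, and we recover them in Section \ref{SubsecKernel}.

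\medskip

The proof rests on one identity. Let $X=(1-\Delta)^{-1}\xi$ and $u=e^{-X}w$. The renormalized product of $\xi$ and $u$ is
\[
(H+\Delta)u=-\dv(u\nabla X)+e^{-X}\big(\nabla X\cdot\nabla w+Zw\big),
\]
where $Z$ is essentially minus the Wick square of $\nabla X$. The first term has regularity almost $-1$ and costs almost no derivative of $w$. The second has regularity almost $0$ and costs just over one derivative. Each is thus better than $\Delta$ by almost one derivative, and this gives the gain of almost $t^{1/2}$ in Duhamel's formula.

The proof in \cite{BDM} uses the paracontrolled corrector in all the spaces $B^\alpha_{p,p}$, a renormalized resonant product, a construction of $H$ by meromorphic Fredholm theory, and Schauder estimates for $H^\sharp$. None of these is needed here. The proof of (i) uses Young's product rule, the smoothing effect of $e^{t\Delta}$ and one Wick square. Paraproducts occur only in (ii), whose statement involves them, and there an interpolation argument replaces the commutator estimates.

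\medskip

The change of unknown is due to Hairer and Labb\'e \cite{HL}, and Proposition \ref{PropSeries} is their fixed point argument written as a series. It was used to construct the quadratic form of $H$ by Matsuda and van Zuijlen \cite{MvZ} and by Mouzard and Ouhabaz \cite{MO}. The identity above is a close relative of that form, and of the quasi-derivatives used for distributional potentials in dimension one \cite{SS}. Hsu and Labb\'e \cite{HsL} also define $H$ as the generator of the parabolic flow. Comparing two flows by Duhamel's formula is the strategy of \cite{BDM} and \cite{MZ}. Recently, Ferdinand, Mackowiak and Minguella \cite{FMM} proved estimates of type (i) in flat space, for data of negative regularity and in the whole subcritical regime, by a renormalization group flow. Our contribution is the direct use of the identity in Duhamel's formula, the interpolation Lemma \ref{LemLeibniz}, and the correct range of \eqref{EqBDM2}.

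\medskip

Section \ref{SecTools} lists the classical facts that we use and Section \ref{SecConstruction} constructs $H$. Theorem \ref{ThmMain} is proved in Sections \ref{SubsecH} and \ref{SubsecSharp}. The rest of Section \ref{SecHeat} contains the counterexample and the kernel bounds. The Wick square is treated in Appendix \ref{AppNoise}.

\section{Classical tools}\label{SecTools}

$\rhd$ \textit{Besov spaces.} They are defined through charts, componentwise for vector fields, and $C^\gamma=B^\gamma_{\infty,\infty}$. For the following facts see \cite[Chapter 2]{BCD} and \cite[Chapter 6]{BL}, and on manifolds \cite[Chapter 7]{Triebel}, \cite[Section 2]{BDFT} and \cite[Section 2]{ORTW}.

The operators $\nabla$ and $\dv$ map $B^\alpha$ to $B^{\alpha-1}$, and $(z-\Delta)^{s/2}$ maps $B^\alpha$ to $B^{\alpha-s}$ for $z>0$. One has $B^0_{2,2}=L^2$ and $B^\alpha_{p,p}\subset B_{q,q}^{\alpha-2/p+2/q}$ for $p\le q$. Real interpolation with indices $(\theta,\infty)$ between $B^{\alpha_0}$ and $B^{\alpha_1}$, $\alpha_0\neq\alpha_1$, gives $B_{p,\infty}^{(1-\theta)\alpha_0+\theta\alpha_1}$. Bounds in $B^\alpha$ pass to limits in the sense of distributions (the Fatou property). Finally,
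\begin{align}
\|e^{t\Delta}\|_{\beta\to\alpha}&\lesssim\min(t,1)^{-\frac12(\alpha-\beta)_+},\label{EqHeat}\\
\|fg\|_\sigma&\lesssim\|f\|_\alpha\|g\|_{C^\gamma}\qquad\text{if }\alpha+\gamma>0,\ \sigma\le\alpha,\ \sigma<\gamma.\label{EqYoung}
\end{align}
From now on $t\in(0,T]$. Integrating \eqref{EqHeat} in time gives the next statement.

\begin{lemma}\label{LemDuhamel}
Let $a<1$ and $\alpha<\sigma+2$. If $\|f_s\|_\sigma\lesssim s^{-a}$, then
$\big\|\int_0^te^{(t-s)\Delta}f_s\drm s\big\|_\alpha\lesssim t^{1-a-\frac12(\alpha-\sigma)_+}$.
\end{lemma}

$\rhd$ \textit{Paraproduct.} In Section \ref{SubsecSharp} only, we use Bony's two basic estimates
\begin{align}
\|\PP_fg\|_\sigma&\lesssim\|f\|_\alpha\|g\|_{C^\gamma}\qquad\text{if }\sigma<\gamma+\min(\alpha,0),\label{EqP1}\\
\|fg-\PP_fg\|_0&\lesssim\|f\|_\alpha\|g\|_{C^\gamma}\qquad\text{if }\gamma<0<\alpha+\gamma.\label{EqP2}
\end{align}
See \cite[Theorems 2.82 and 2.85]{BCD}, and \cite{BB,BDFT} for paraproducts on manifolds. Part (ii) of Theorem \ref{ThmMain} holds for any bilinear map $\PP$ satisfying \eqref{EqP1} and \eqref{EqP2}, so the choice of paraproduct does not matter.

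\section{Construction of the semigroup}\label{SecConstruction}

Set
\[
X_\eps=(1-\Delta)^{-1}\xi_\eps,\qquad Z_\eps=X_\eps+c_\eps-|\nabla X_\eps|^2.
\]
The following standard statement, proved in Appendix \ref{AppNoise}, is the only probabilistic input in Theorem \ref{ThmMain}.

\begin{proposition}\label{PropNoise}
As $\eps\to0$, the pair $(X_\eps,Z_\eps)$ converges in probability in $C^{1-\eta}\times C^{-\eta}$, for every $\eta>0$, to a limit $(X_0,Z_0)$.
\end{proposition}

Choose a sequence $\eps_n\to0$ along which the convergence is almost sure for all $\eta$, and fix a realization of the noise in this event. Below, $\eps$ is either one of the $\eps_n$ or $0$. We usually omit it from the notation, and \emph{all implicit constants are independent of $\eps$}. By \eqref{EqYoung},
\begin{equation}\label{EqMult}
\|e^{\pm X}f\|_\sigma\lesssim\|f\|_\sigma\quad(|\sigma|<1),\qquad\qquad \|f\nabla X\|_{-\eta}+\|fZ\|_{-\eta}\lesssim\|f\|_\eta\quad(\eta>0),
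\end{equation}
and these multiplication operators converge in norm as $\eps\to0$. Hence the operators
\[
Vw=2\nabla X\cdot\nabla w+Zw,\qquad Rw=e^{-X}\big(\nabla X\cdot\nabla w+Zw\big)
\]
are bounded from $B^{1+\eta}$ to $B^{-\eta}$ for $0<\eta<1$, and they converge in norm too.

\begin{lemma}\label{LemIdentity}
Let $\eps>0$, let $w$ be smooth and $u=e^{-X}w$. Then
\begin{align}
(H+\Delta)u&=Rw-\dv(u\nabla X),\label{EqKey}\\
Hu&=e^{-X}(-\Delta w+Vw).\label{EqConj}
\end{align}
\end{lemma}

\begin{proof}
We have $\xi=X-\Delta X$ and $\nabla u=e^{-X}\nabla w-u\nabla X$. Therefore
\[
(\xi+c_\eps)u=(X+c_\eps)u+\nabla X\cdot\nabla u-\dv(u\nabla X)=Zu+e^{-X}\nabla X\cdot\nabla w-\dv(u\nabla X),
\]
which is \eqref{EqKey}. Subtracting $\Delta u=e^{-X}(\Delta w-\nabla X\cdot\nabla w)-\dv(u\nabla X)$ gives \eqref{EqConj}.
\end{proof}

We solve $\partial_tw=\Delta w-Vw$ by the series
\[
W(t)=\sum_{n\ge0}W_n(t),\qquad W_0(t)=e^{t\Delta},\qquad W_{n+1}(t)=-\int_0^te^{(t-s)\Delta}VW_n(s)\drm s.
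\]

\begin{proposition}\label{PropSeries}
Let $\beta\in(-1,1)$, $0<\eta<\frac14\min(1,1+\beta)$ and $a=\frac12(1+\eta-\beta)$, so that $0<a<1-\eta$. Then
\begin{equation}\label{EqW}
\|W(t)\|_{\beta\to1+\eta}\lesssim t^{-a},\qquad\|W(t)-e^{t\Delta}\|_{\beta\to\eta}\lesssim t^{1-a-\eta}.
\end{equation}
For fixed $t$, the operator $W(t):B^\beta\to B^{1+\eta}$ converges in norm as $\eps\to0$ to its value at $\eps=0$. For $\eps>0$ one has $e^{-tH_\eps}=e^{-X}W(t)e^X$.
\end{proposition}

\begin{proof}
Put $b=\frac12-\eta>0$. By \eqref{EqHeat}, $\|e^{t\Delta}\|_{\beta\to1+\eta}\lesssim t^{-a}$ and $\|e^{t\Delta}V\|_{1+\eta\to1+\eta}\lesssim t^{b-1}$. Writing $x!$ for Euler's function, the beta integral gives by induction
\[
\|W_n(t)\|_{\beta\to1+\eta}\le C^{n+1}\frac{t^{nb-a}}{(nb-a)!}.
\]
Summing proves the first bound. It also proves the convergence as $\eps\to0$, since each term is continuous in $V$. The second bound is Lemma \ref{LemDuhamel} applied to
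\[
W(t)-e^{t\Delta}=-\int_0^te^{(t-s)\Delta}VW(s)\drm s.
\]
If $\eps>0$ and $u_0$ is smooth, then $w_t=e^Xe^{-tH_\eps}u_0$ is a smooth solution of $\partial_tw=\Delta w-Vw$ by \eqref{EqConj}. Iterating its Duhamel formula $n$ times produces the first $n$ terms of the series and a remainder of size $O\big(C^n/(nb)!\big)$, so $w_t=W(t)e^Xu_0$. The identity extends to $B^\beta$, because smooth functions are dense in it for the norm of $B^{\beta'}$ when $\beta'<\beta$.
\end{proof}

This constructs $H$. Let $U(t)=e^{-X}W(t)e^X$ at $\eps=0$. On $L^2$ it is the norm limit of $e^{-tH_\eps}$, hence a semigroup of self-adjoint operators, and it is strongly continuous by \eqref{EqW} with $\beta=0$. So $U(t)=e^{-tH}$ for a self-adjoint operator $H$. The same bound shows that $\|e^{-H_\eps}\|_{L^2\to L^2}\lesssim1$, that is,
\begin{equation}\label{EqLower}
H_\eps\ge-C.
\end{equation}
Taking Laplace transforms, $H_\eps$ converges to $H$ in the norm resolvent sense. The limit depends only on $(X_0,Z_0)$, and every sequence $\eps\to0$ has a subsequence to which the argument applies. Thus $H$ is the limit in probability of \eqref{EqDefH}.

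\section{Comparison with the free heat semigroup}\label{SecHeat}

It is enough to prove each estimate for $\eps>0$ and smooth initial data $u_0$. The general case follows from Proposition \ref{PropSeries} and the Fatou property: replace $u_0$ by $e^{r\Delta}u_0$, let $r\to0$, and then let $\eps\to0$.

So let $u_0$ be smooth with $\|u_0\|_\beta\le1$, and let $u_t=e^{-tH}u_0$ and $w_t=e^Xu_t$. For $\eta$ and $a$ as in Proposition \ref{PropSeries}, the bounds \eqref{EqHeat}, \eqref{EqMult} and \eqref{EqW} give
\begin{equation}\label{Eqw}
\|w_s\|_{1+\eta}\lesssim s^{-a},\qquad\|u_s\|_\eta\lesssim\|w_s\|_\eta\lesssim s^{-\frac12(\eta-\beta)_+}.
\end{equation}

\subsection{The Anderson semigroup}\label{SubsecH}

\begin{proof}[Proof of Theorem \ref{ThmMain}\,(i)]
Take $\eta<\min(\delta,1-\alpha)$. By Duhamel's formula and \eqref{EqKey},
\begin{equation}\label{EqDuhamel}
u_t-e^{t\Delta}u_0=\int_0^te^{(t-s)\Delta}\big(\dv(u_s\nabla X)-Rw_s\big)\drm s.
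\end{equation}
By \eqref{EqMult} and \eqref{Eqw},
\[
\|\dv(u_s\nabla X)\|_{-1-\eta}\lesssim s^{-\frac12(\eta-\beta)_+},\qquad\|Rw_s\|_{-\eta}\lesssim s^{-a}.
\]
Lemma \ref{LemDuhamel}, applied to each term, yields
\[
\|u_t-e^{t\Delta}u_0\|_\alpha\lesssim t^{\frac12(1+\beta-\alpha-\beta_+)-\eta}+t^{\frac12(1+\beta-\alpha-(-\alpha)_+)-\eta}.\qedhere
\]
\end{proof}

\subsection{The conjugated semigroup}\label{SubsecSharp}

We first check that \eqref{EqPhi} makes sense. By \eqref{EqP1}, $K$ maps $B^\beta$ to $B^\sigma$ whenever $\sigma<1+\min(\beta,0)$, and its version built from $\xi_\eps$ converges in these operator norms. In particular, for $|\beta|<1$ it maps $B^\beta$ to $B^\beta$, $B^\beta$ to $B^0$, and $B^0$ to $B^\beta$. The Laplace transform of \eqref{EqHeat} gives
\[
\|K\|_{0\to0}\lesssim\|(z_0-\Delta)^{-1}\|_{-3/2\to0}\lesssim z_0^{-1/4}.
\]
So $\Phi$ is invertible on $B^0$ for large $z_0$, and we fix any $z_0\ge1$ for which it is invertible. The formula $\Gamma=\Id-K+K\Gamma K$ then provides a bounded inverse on every $B^\beta$ with $|\beta|<1$.

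The role of $\Phi$ is to remove the divergence term from \eqref{EqDuhamel}, as the next lemma shows.

\begin{lemma}\label{LemLeibniz}
For $0<\nu<\frac14$ and smooth $u$, one has $\|\dv(u\nabla X)-\PP_u\Delta X\|_{-9\nu}\lesssim\|u\|_{1-\nu}$.
\end{lemma}

\begin{proof}
Fix $u$ with $\|u\|_{1-\nu}\le1$ and consider the linear map $\Lambda(Y)=\dv(u\nabla Y)-\PP_u\Delta Y$. Estimating its two terms separately by \eqref{EqYoung} and \eqref{EqP1}, we see that it is bounded from $C^{1/2}$ to $B^{-2}$. Writing instead
\[
\Lambda(Y)=\nabla u\cdot\nabla Y+(u\Delta Y-\PP_u\Delta Y)
\]
and using \eqref{EqYoung} and \eqref{EqP2}, we see that it is bounded from $C^{1+2\nu}$ to $B^{-\nu}$. Interpolate, with weight $4\nu$ on the first bound. This shows that $\Lambda$ is bounded from $C^{1-8\nu^2}$ to $B_{p,\infty}^{-9\nu+4\nu^2}\subset B^{-9\nu}$. Now take $Y=X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmMain}\,(ii)]
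Take $\eta<\min(\delta,2-\alpha)$. We use $\partial_tu=-Hu$ and $-\Delta Ku=\PP_u\xi-z_0Ku$, and then \eqref{EqKey} and $\xi=X-\Delta X$, to get
\begin{align*}
(\partial_t-\Delta)\Phi u&=-(H+\Delta)u+\PP_u\xi-K(H+z_0)u\\
&=\big(\dv(u\nabla X)-\PP_u\Delta X\big)+\PP_uX-Rw-K(H+z_0)u.
\end{align*}
Each of the four terms has $B^{-\eta}$ norm $\lesssim\|w\|_{1+\eta}$. For the first, use Lemma \ref{LemLeibniz} with $\nu=\eta/9$, together with $\|u\|_{1-\nu}\lesssim\|w\|_{1+\eta}$. For the second use \eqref{EqP1}, and for the third the boundedness of $R$. For the last, \eqref{EqConj} and \eqref{EqMult} give $\|(H+z_0)u\|_{-1+\eta}\lesssim\|w\|_{1+\eta}$, and $K$ maps $B^{-1+\eta}$ to $B^0$.

By \eqref{Eqw} and Lemma \ref{LemDuhamel}, we conclude that
\[
\|\Phi e^{-tH}-e^{t\Delta}\Phi\|_{\beta\to\alpha}\lesssim t^{\frac12(1+\beta-\alpha_+)-\eta}.
\]
Pass to the limit $\eps=0$ and compose on the right with $\Gamma$.
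\end{proof}

Together with \eqref{EqHeat}, Theorem \ref{ThmMain} also gives the Schauder estimate $\|e^{-tH}\|_{\beta\to\alpha}\lesssim t^{-(\alpha-\beta)/2}$ for $-1<\beta\le\alpha<1$, and the same estimate for $H^\sharp$ when $-1<\beta\le\alpha<2$. Compare \cite[Proposition 4.6]{BDM} and \cite[Proposition 4.1]{EMR}.

\subsection{Smooth data give no further gain}

For $u_0=1$, estimate \eqref{EqBDM2} implies the bound below with $\nu=\frac12(\beta-4\kappa)$. The following statement therefore completes the proof of Corollary \ref{CorBDM}.

\begin{proposition}\label{PropSharp}
Almost surely, for every $\alpha\in(-1,1)$, the bound $\|e^{-tH}1-1\|_\alpha\lesssim t^{\frac12(1-\alpha)+\nu}$ fails for all $p$ if $\nu>0$, and for $p=\infty$ if $\nu=0$.
\end{proposition}

\begin{proof}
Take $u_0=1$ and $\eta$ small. Theorem \ref{ThmMain}\,(i) gives $\|u_s-1\|_\eta\lesssim s^{1/2-\eta}$, and \eqref{Eqw} with $\beta=1-\eta$ gives $\|Rw_s\|_{-\eta}\lesssim s^{-\eta}$. In \eqref{EqDuhamel}, write $\dv(u_s\nabla X)=\Delta X+\dv((u_s-1)\nabla X)$. Lemma \ref{LemDuhamel} then yields
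\[
\big\|e^{-tH}1-1+(\Id-e^{t\Delta})X\big\|_\alpha\lesssim t^{1-\frac12\alpha_+-2\eta},
\]
for $\eps>0$ and hence for $\eps=0$. This exponent exceeds $\frac12(1-\alpha)$ for small $\eta$.

Suppose that the bound in the statement holds. We may assume that $\nu$ is small, and we get $\|(\Id-e^{t\Delta})X\|_\alpha\lesssim t^{\frac12(1-\alpha)+\nu}$. By \eqref{EqHeat}, $\|e^{t\Delta}X-e^{2t\Delta}X\|_{B^2}\lesssim t^{\nu-1/2}$, and summing over dyadic times gives $\|e^{t\Delta}X\|_{B^2}\lesssim t^{\nu-1/2}$ for dyadic $t$. The splitting $X=(\Id-e^{t\Delta})X+e^{t\Delta}X$ and real interpolation now show that $X\in B^{1+2\nu}_{p,\infty}$. Hence $\xi\in B_{1,1}^{-1+\nu}$ if $\nu>0$, and $\xi\in C^{-1}$ if $\nu=0$ and $p=\infty$.

Both events have probability zero. In a chart, take $N^2$ disjointly supported translates $\varphi_i$ of a fixed bump function dilated by $1/N$. The variables $g_i=N\langle\xi,\varphi_i\rangle$ are independent centered Gaussians with variances bounded above and below. One has $\|\sum_i\pm\varphi_i\|_{C^{1-\nu}}\lesssim N^{1-\nu}$ and $\|\varphi_i\|_{B^1_{1,1}}\lesssim N^{-1}$, so by duality
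\[
N^{\nu-2}\sum_i|g_i|\lesssim\|\xi\|_{B_{1,1}^{-1+\nu}},\qquad\max_i|g_i|\lesssim\|\xi\|_{C^{-1}}.
\]
The left sides tend to infinity in probability as $N\to\infty$, the first one when $\nu>0$.
\end{proof}

\subsection{Bounds on the kernel}\label{SubsecKernel}

We denote by $p^\Delta_t$ the kernel of $e^{t\Delta}$ and by $d$ the Riemannian distance. The next statement contains the two estimates of \cite[Corollary 4.9]{BDM}.

\begin{corollary}\label{CorKernel}
The operator $e^{-tH}$ has a continuous, symmetric and non-negative kernel $p_t$. For every $\delta>0$,
\begin{align*}
\sup_y\|p_t(\cdot,y)-p_t^\Delta(\cdot,y)\|_{C^\alpha}&\lesssim t^{-\frac12(1+\alpha)-\delta}&&(-2\le\alpha<1),\\
\|e^{-tH}-e^{t\Delta}\|_{L^2\to C^\alpha}&\lesssim t^{-\frac12\alpha-\delta}&&(-1\le\alpha<1).
\end{align*}
\end{corollary}

\begin{proof}
Let $A_t=e^{-tH}-e^{t\Delta}$, $-1<\beta\le0\le\alpha<1$, $p\le q$ and $\ell=\frac1p-\frac1q$. Define $p_i$ by $\frac1{p_i}=\frac1p-\frac{i\ell}3$, and consider the chain
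\[
B^\beta_{p,p}\to B^0_{p_1,p_1}\to B^0_{p_2,p_2}\to B^0_{q,q}\to B^\alpha_{q,q}.
\]
Put $\tau=t/4$. By \eqref{EqHeat} and the embedding $B^{2\ell/3}_{p_i,p_i}\subset B^0_{p_{i+1},p_{i+1}}$, the norms of $e^{\tau\Delta}$ along the four arrows are at most of order $\tau^{\beta/2-\ell/3}$, $\tau^{-\ell/3}$, $\tau^{-\ell/3}$ and $\tau^{-\alpha/2}$. By Theorem \ref{ThmMain}\,(i), those of $A_\tau$ have an extra factor $\tau^{1/2-\delta}$. Expanding $e^{-tH}=(e^{\tau\Delta}+A_\tau)^4$ gives
\[
\|A_t\|_{B^\beta_{p,p}\to B^\alpha_{q,q}}\lesssim t^{\frac12(1+\beta-\alpha)-\ell-\delta}.
\]
Dirac masses are bounded in $B^{-\delta}_{1,1}$. So the choices $(p,\beta)=(1,-\delta)$ and $(p,\beta)=(2,0)$, with $q=\infty$, give the two estimates for $\alpha\ge0$. For negative regularity, use the target space $B^0_{q,q}\subset C^{-2/q}$.

Finally, $e^{-\tau H_\eps}$ converges in norm along each arrow. Hence $p_t(x,y)=(e^{-tH}\delta_y)(x)$ is the uniform limit of the smooth, symmetric and positive kernels of $e^{-tH_\eps}$.
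\end{proof}

The Gaussian bounds of \cite[Proposition 4.12]{BDM} now follow from two classical arguments, Davies' method \cite{Davies} and chaining \cite{FS}.

\begin{corollary}\label{CorGauss}
There is a random constant $C$ such that, for all $t\in(0,T]$ and $x,y\in\CS$,
\[
\frac1{Ct}\,e^{-Cd(x,y)^2/t}\le p_t(x,y)\le\frac Ct\,e^{-d(x,y)^2/(Ct)}.
\]
\end{corollary}

\begin{proof}
Write $d=d(x,y)$. Let $\psi=\lambda\,d(\cdot,y)$ with $\lambda=d/(2t)$, and let $f_s=e^\psi e^{-sH_\eps}u_0$. An integration by parts and \eqref{EqLower} give
\[
\tfrac12\partial_s\|f_s\|_{L^2}^2=-\langle H_\eps f_s,f_s\rangle+\int|\nabla\psi|^2f_s^2\le(C+\lambda^2)\|f_s\|^2_{L^2},
\]
where the bracket is understood as a quadratic form. Take for $u_0$ the indicator of the ball of radius $r\le\sqrt t$ about $y$, and let $\eps\to0$. The average of $p_t$ over the product of the balls of radius $r$ about $x$ and $y$ is then
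\[
\lesssim r^{-2}e^{\lambda^2t-\lambda d+2\lambda r}\lesssim r^{-2}e^{-d^2/(8t)}.
\]
By Corollary \ref{CorKernel} and symmetry, $p_t$ has $C^{1/2}$ norm $\lesssim t^{-5/4}$ in each variable. So $p_t(x,y)$ differs from this average by $O(t^{-5/4}r^{1/2})$. The choice $r=\sqrt t\,e^{-d^2/(20t)}$ gives the upper bound.

Corollary \ref{CorKernel} also gives $|p_\tau-p_\tau^\Delta|\lesssim\tau^{-2/3}$. Hence there are $c,\tau_0>0$ such that $p_\tau\ge c/\tau$ at distance at most $\sqrt\tau$, for all $\tau\le\tau_0$. Let $n=\lceil9d^2/t+T/\tau_0\rceil$ and $\tau=t/n$, and cut a minimizing geodesic from $x$ to $y$ into $n$ equal pieces. In the Chapman--Kolmogorov formula, keep only the balls of radius $\sqrt\tau/3$ about the $n-1$ intermediate points. This gives $p_t(x,y)\ge(c/\tau)^n(c'\tau)^{n-1}\ge t^{-1}e^{-Cn}$, which is the lower bound.
\end{proof}

\appendix

\section{The Wick square}\label{AppNoise}

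We prove Proposition \ref{PropNoise}. Let $q_s(x,y)=\nabla_x\nabla_yp_s^\Delta(x,y)$ and $d=d(x,y)$. The small time expansion of the heat kernel can be differentiated \cite[Theorem 2.30]{BGV}, and $p^\Delta_s$ and $q_s$ are bounded for $s\ge1$. Hence, for all $s>0$,
\[
p_s^\Delta\lesssim1+s^{-1}e^{-d^2/(Cs)},\qquad|q_s|\lesssim1+s^{-2}e^{-d^2/(Cs)},\qquad\tr q_s(x,x)=\frac1{4\pi s^2}+O(1+s^{-1}).
\]
Since $(1-\Delta)^{-2}=\int_0^\infty se^{-s}e^{s\Delta}\drm s$, we have
\[
\IE\big[\nabla X_\eps(x)\otimes\nabla X_{\eps'}(y)\big]=Q_{\eps+\eps'}(x,y),\qquad Q_h=\int_0^\infty se^{-s}q_{s+h}\drm s.
\]

\textit{Step 1 -- The mean.} Insert the expansion of $\tr q_s$ in $\IE|\nabla X_\eps(x)|^2=\tr Q_{2\eps}(x,x)$. The error term converges uniformly in $x$, by dominated convergence. The main term is $\frac1{4\pi}\int_0^\infty se^{-s}(s+2\eps)^{-2}\drm s$, which is $c_\eps$ plus a convergent quantity. So $\IE|\nabla X_\eps|^2-c_\eps$ converges uniformly.

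\smallskip

\textit{Step 2 -- The fluctuation.} The field $F_\eps=|\nabla X_\eps|^2-\IE|\nabla X_\eps|^2$ belongs to the second Wiener chaos, and Wick's formula gives
\[
\IE[F_\eps(x)F_{\eps'}(y)]=2|Q_{\eps+\eps'}(x,y)|^2.
\]
For $h\le2$ one has $|Q_h|\lesssim1+|\log d|$, and $Q_h\to Q_0$ off the diagonal as $h\to0$. So this covariance converges in $L^r(\CS^2)$ for every $r<\infty$, as $\eps,\eps'\to0$.

Let $0<\eta<1$. The kernel of $J=(1-\Delta)^{-\eta/2}$ is $O(d^{\eta-2})$. H\"older's inequality with $r$ large therefore gives
\[
\sup_x\IE\,|J(F_\eps-F_{\eps'})(x)|^2\longrightarrow0.
\]
All moments are equivalent on a fixed Wiener chaos, so $JF_\eps$ is Cauchy in $L^r(\Omega\times\CS)$ for every $r<\infty$. Since $L^r\subset C^{-2/r}$, the field $F_\eps$ converges in probability in $C^{-\eta-2/r}$.

The same argument applies to the Gaussian field $(1-\Delta)^{1/2}X_\eps$, whose covariance $\int_0^\infty e^{-s}p^\Delta_{s+\eps+\eps'}\drm s$ obeys the same logarithmic bound. It shows that $X_\eps$ converges in $C^{1-\eta-2/r}$. As $\eta$ and $r$ are arbitrary and
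\[
Z_\eps=X_\eps-F_\eps-\big(\IE|\nabla X_\eps|^2-c_\eps\big),
\]
the proposition follows.\qed

\end{document}
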